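\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\id}{\operatorname{id}}

\title{On the arc-analytic classification of\\ weighted homogeneous polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

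\begin{document}
\maketitle

\begin{abstract}
We classify, up to arc-analytic equivalence, the real weighted homogeneous polynomials in three variables with an isolated singularity of multiplicity at least $4$. A complete invariant consists of the weighted degree and of the topological position of the real zero set, with the signs of the polynomial, relative to the isotropy strata of the weighted action. It separates polynomials which have the same weights, the same topological type and the same motivic zeta function.

The proof rests on a necessary condition and a sufficient condition, both valid in any number of variables. The second one also shows that, from seven variables on, no algorithm can decide whether a form is arc-analytically equivalent to a given Brieskorn polynomial.
\end{abstract}

\tableofcontents

\section{Introduction}
The blow-analytic equivalence of T.-C. Kuo \cite{Kuo85} has a semialgebraic counterpart, the blow-Nash equivalence of G. Fichou \cite{Fic05}, which J.-B. Campesato \cite{Cam17} reformulated as the arc-analytic equivalence. Building on the zeta functions of S. Koike and A. Parusi\'nski \cite{KP03} and of G. Fichou, he attached to a Nash germ $f$ a motivic zeta function $Z_f$ which is invariant under this relation and satisfies a convolution formula. He deduced that equivalent singular Brieskorn polynomials have the same exponents \cite[Corollary 8.4]{Cam17}. Later he proved that $Z_f$ is a complete invariant for Brieskorn polynomials \cite{Cam18}.

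For more general weighted homogeneous polynomials, attention has gone to the invariance of the weights, conjectured by T. Fukui \cite{Fuk97}. We refer to O. M. Abderrahmane \cite{Abd06} for two variables, and to G. Fichou and T. Fukui \cite{FF16} and J.-B. Campesato \cite{CamW} for convenient non-degenerate polynomials. The weights are far from determining the arc-analytic type, and the problem of a complete classification is raised in the introduction of \cite{Cam18}. In two variables, S. Koike and A. Parusi\'nski \cite{KP10} classified all germs by their minimal resolutions. Their proof uses the factorization of a real modification of a surface into point blowings-up, a tool which is specific to dimension two.

In this paper we solve the classification problem in three variables for isolated singularities of multiplicity at least $4$. No convenience or non-degeneracy is assumed, and the complex singularity need not be isolated. The orbits of the weighted action of $\R_{>0}$ on $\R^3\setminus\{0\}$ form a sphere. This sphere carries the involution induced by $-1$, the sign of $f$, and the function $q(x)=\gcd\{w_i:x_i\neq0\}$, where the $w_i$ are the weights. Theorem \ref{thm:main} states that \emph{two such polynomials are arc-analytically equivalent if and only if they have the same weighted degree and some homeomorphism between their spheres respects these three data.} Example \ref{eg:main} shows that the weights, the topological type and $Z_f$, taken together, are strictly weaker than this invariant.

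The two implications come from statements in any dimension. In Section \ref{sect:tangent} we rescale an arc-analytic equivalence by the weighted actions and pass to the limit. The limit may a priori have poles. We exclude them by comparing orders of Jacobians, in the spirit of the Noether--Fano method of birational geometry \cite{IM71}. In Section \ref{sect:construct} we build an arc-analytic equivalence from a suitable diffeomorphism of the sphere.

Finally, we prove in Section \ref{sect:undec} that the equivalence is undecidable for forms in seven or more variables, so that no effective classification exists there. We do not obtain a classification in four, five or six variables. In three variables and multiplicity $2$ or $3$ our criterion is always sufficient, but we prove that it is necessary only under the numerical condition $(*)$ of Definition \ref{defn:star}.

\section{Geometric framework}
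Throughout the paper, $n\ge2$.

\begin{defn}[{\cite[Definition 7.5]{Cam17}}]
An \emph{arc-analytic equivalence} between Nash germs $f,g:(\R^n,0)\to(\R,0)$ is a germ of semialgebraic homeomorphism $h$ of $(\R^n,0)$ such that $f=g\circ h$, the image by $h$ of every real analytic arc is real analytic, and $|\det\dd h|$ has a positive lower bound on the set where it is defined.
\end{defn}

We use two known properties of such a map. First, $h^{-1}$ is also an arc-analytic equivalence \cite[Theorem 3.5]{Cam16}, so $|\det\dd h|$ is bounded above as well. Second, there is a finite sequence $\sigma:M\to\R^n$ of algebraic blowings-up such that $h\circ\sigma$ is Nash near $\sigma^{-1}(0)$, see \cite[Theorem 1.1]{BM90} and \cite[Remark 7.6]{Cam17}.

\begin{defn}
Let $w\in\N_{>0}^n$ satisfy $\gcd(w_1,\dots,w_n)=1$, and let $\CC^*$ act on $\CC^n$ by $\lambda\cdot x=(\lambda^{w_i}x_i)_i$. A \emph{singularity of type $(w;d)$} is a real polynomial $f$ such that $f(\lambda\cdot x)=\lambda^df(x)$ and whose real critical set is $\{0\}$.
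\end{defn}

\begin{notation}
We set $|w|=\sum w_i$, $a=d-|w|$, $D=\lcm(w_i)$ and
$$\rho(x)=\sum_ix_i^{2D/w_i},\qquad S=\{x\in\R^n:\rho(x)=1\},\qquad L=S\cap f^{-1}(0).$$
Every $x\in\R^n\setminus\{0\}$ is uniquely of the form $r\cdot[x]$ with $r>0$ and $[x]\in S$. By Euler's formula, $0$ is a regular value of $f_{|S}$. We write $\tau(x)=(-1)\cdot x$ and
$$q(x)=\gcd\{w_i:x_i\ne0\}.$$
The stabilizer of $x$ in $\CC^*$ is the group of roots of unity $\mu_{q(x)}$, and $\mu_{2q(x)}\cdot x$ consists of two real points. For a second singularity $g$, of type $(w';d')$, the corresponding objects carry a prime.
\end{notation}

\begin{defn}\label{defn:star}
We say that $f$ satisfies $(*)$ if $a>0$ and $q(x)\le a$ for every $x\in L$.
\end{defn}

\begin{lemma}\label{lem:mult}
We always have $w_i<d$. If $f$ has multiplicity at least $n+1$, then it satisfies $(*)$.
\end{lemma}
\begin{proof}
Since $\dd f$ does not vanish identically on the $x_i$-axis, $f$ contains a monomial $x_i^bx_j$, possibly with $j=i$. Here $b+1$ is at least the multiplicity, so $b\ge1$ and $w_i<d$. If the multiplicity is at least $n+1$, we take $w_i$ maximal and get $d\ge n\max w+\min w\ge|w|+\max w$.
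\end{proof}

\begin{rem}
In the same way, $\pm x^2+P(y,z)$ satisfies $(*)$ when $P$ has multiplicity at least $6$, and $x^3+P(y,z)$ does when $P$ has multiplicity at least $5$.
\end{rem}

\begin{defn}
A \emph{Laurent arc} is a map $\gamma(s)\in\R^n\setminus\{0\}$, $0<s\ll1$, whose components are convergent Laurent series with finite polar part. Its \emph{weighted order} is $\ell(\gamma)=\min_i(\ord\gamma_i)/w_i$ and its \emph{direction} is $p(\gamma)=\lim_{s\to0}[\gamma(s)]$.
\end{defn}

The non-zero coordinates of $p(\gamma)$ are those which attain the minimum. Hence
\begin{equation}\label{eq:integral}
q(p(\gamma))\,\ell(\gamma)\in\Z.
\end{equation}

\section{The weighted tangent map}\label{sect:tangent}
The invariance of $Z_f$ in \cite{Cam17} comes from the fact that an equivalence preserves, along each divisor, the order $N$ of the function and the order $\nu-1$ of the Jacobian. We use the same two numbers, but we follow one divisor at a time instead of summing over all of them.

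\subsection{An inequality between orders}
\begin{lemma}\label{lem:order}
Let $f$ be a singularity of type $(w;d)$ and let $U\subset\R^{n-1}$ be open and connected. Let $\gamma(s,y)=(s^{k_i}c_i(s,y))_{1\le i\le n}$, where $k_i\in\Z$ and $c_i$ is analytic and nowhere zero near $\{0\}\times U$. Assume that $\det\dd\gamma\not\equiv0$. Let $N$ and $\nu-1$ be the orders in $s$, for generic $y$, of $f\circ\gamma$ and $\det\dd\gamma$, and let $\ell=\min k_i/w_i$. Then
$$\nu\ge\sum_ik_i,\qquad N\ge d\ell,\qquad\nu\ge N-a\ell.$$
If $N>d\ell$, then the directions of the arcs $\gamma(\cdot,y)$ lie in $L$. If moreover they lie in a semialgebraic set of dimension at most $n-3$, then $\nu>N-a\ell$.
\end{lemma}
\begin{proof}
We measure the order in $s$ of a differential form in the basis $\dd s/s,\dd y_1,\dots,\dd y_{n-1}$. Then $\ord\dd u\ge\ord u$ for every function $u$, and $\nu$ is the order of $\gamma^*\dd x$, where $\dd x=\dd x_1\wedge\dots\wedge\dd x_n$. This gives the first inequality.

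For $s>0$, write $\gamma=r\cdot\eta$ with $\eta\in S$. Then $r$ is $s^\ell$ times an analytic unit, and $\eta$ is analytic in $(s^{1/D},y)$. We have $f\circ\gamma=r^df(\eta)$, so $m=N-d\ell=\ord f(\eta)$ is non-negative. We also have
$$\gamma^*\dd x=r^{|w|}\,\frac{\dd r}{r}\wedge\eta^*\omega$$
for an analytic volume form $\omega$ on $S$. Thus $\nu\ge|w|\ell+\ord\eta^*\omega$, whereas $N-a\ell=|w|\ell+m$. It remains to compare $\ord\eta^*\omega$ with $m$.

There is nothing to prove if $m=0$. If $m>0$, then $\eta(0,y)\in L$. Near such a point $f_{|S}$ belongs to a coordinate system, so $\ord\eta^*\omega\ge m$. Under the last assumption, we shrink $U$ so that $\eta(0,\cdot)$ has constant rank and its image is a submanifold of positive codimension in $L$. We may then choose a second coordinate which vanishes on this image. Its composition with $\eta$ has positive order, so $\ord\eta^*\omega>m$.
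\end{proof}

\subsection{Existence of the limit}
In the rest of this section, $f$ and $g$ are singularities of types $(w;d)$ and $(w';d')$, and $f=g\circ h$ for an arc-analytic equivalence $h$. For $t\ne0$ we set
$$h_t(x)=t^{-1}\cdot h(t\cdot x),$$
where the inner action has weights $w$ and the outer one has weights $w'$. The objects attached to $h'=h^{-1}$ carry a prime.

\begin{prop}\label{prop:limit}
Assume that $a,a'>0$. Then $d=d'$ and $a=a'$, and $h_0(x)=\lim_{t\to0}h_t(x)$ exists for generic $x$. It extends to a Nash map on a dense, open, $\R^*$-invariant semialgebraic set $\Omega\subset\R^n\setminus\{0\}$, with the following properties.
\begin{enumerate}[label=(\roman*),nosep]
\item The map $h_0$ is $\R^*$-equivariant, $g\circ h_0=f$, and $|\det\dd h_0|$ lies between two positive constants.
\item We have $h_0'(h_0(x))=x$ whenever $x\in\Omega$ and $h_0(x)\in\Omega'$.
\item Outside an algebraic set $B$ of codimension at least $2$, the components of $h_0$ are locally quotients of analytic functions. Every point outside $B$ at which these quotients are analytic belongs to $\Omega$.
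\item The image by $h_0$ of a Laurent arc in $\Omega$ is a Laurent arc.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\sigma:M\to\R^n$ be a sequence of algebraic blowings-up making $h$ Nash. Consider the rational map $(t,x)\mapsto\sigma^{-1}(t\cdot x)$ from $\mathbb A^1\times\PP^n$ to a projective closure of $M$. By Hironaka's theorem, it becomes a morphism $\kappa$ on a smooth modification $X$ of $\mathbb A^1\times\PP^n$ in which the strict transform $X_0$ of $\{0\}\times\PP^n$ is smooth. The modification is an isomorphism at the generic point of $X_0$. Since $\sigma$ is proper, $\kappa(X_0)\subset\sigma^{-1}(0)$. Hence $H=h\circ\sigma\circ\kappa$ is Nash near the real locus of $X_0$. In particular, $h(t\cdot x)$ is analytic in $(t,x)$ at $t=0$, for $x$ outside a proper algebraic set.

Let $y$ range over a small open set of generic points of a hyperplane $x_1=c\ne0$. We apply Lemma \ref{lem:order} to $g$ and $\gamma(s,y)=h(s\cdot y)$. Here $N=d$, and $\nu=|w|$ by the bounds on $\det\dd h$. We get
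$$a\le a'\ell\le a'd/d'.$$
By symmetry $a/d=a'/d'$, and therefore $\ell=d/d'$. Then
$$|w|=\nu\ge\sum_ik_i\ge\ell|w'|=|w|,$$
so $k_i=\ell w_i'$ for all $i$. As $w'$ is primitive, $d/d'$ is an integer. By symmetry again $d=d'$, whence $a=a'$ and $k_i=w_i'$.

Thus $h_t(x)$ is analytic in $(t,x)$ at $t=0$ for generic $x$, and $h_0$ is semialgebraic. Let $\Omega_0$ be the largest open subset of $\R^n\setminus\{0\}$ to which $h_0$ extends analytically. It is semialgebraic, as is the analytic locus of any semialgebraic map (see \cite{Tam81}). The identities
$$h_t(\lambda\cdot x)=\lambda\cdot h_{\lambda t}(x),\qquad g\circ h_t=f,\qquad\det\dd h_t(x)=\det\dd h(t\cdot x)$$
show that $\Omega_0$ is invariant and that (i) holds on it. So $h_0$ is a local diffeomorphism, and by equivariance it does not take the value $0$. For generic $x$, the map $h'_t$ is then analytic at $(0,h_0(x))$. Letting $t\to0$ in $h_t'\circ h_t=\id$ gives (ii) at generic points, hence everywhere by continuity.

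Let $\pi:X_0\to\PP^n$ be the projection, and let $z$ be an equation of $X_0$ near one of its real points. There $t=zT$, where $T$ does not vanish identically on $X_0$. By the above, $H_i=z^{w_i'}P_i$ with $P_i$ analytic. So the $i$-th component of $h_0\circ\pi$ is the restriction of $P_i/T^{w_i'}$ to $X_0$. The birational morphism $\pi$ is an isomorphism over $\R^n\setminus B$, for an algebraic set $B\ni0$ of codimension at least $2$. Hence (iii) holds for
$$\Omega=\Omega_0\setminus\bigcap_{\lambda\in\R^*}\lambda\cdot B.$$

Finally, let $\gamma$ be a Laurent arc in $\Omega$. After replacing it by some $\lambda\cdot\gamma$, we may assume that it avoids $B$. It lifts to an arc $\tilde\gamma$ in $X_0$ which is analytic at $s=0$. Near $\tilde\gamma(0)$, write a component of $h_0\circ\pi$ as $P/Q$ with $P$ and $Q$ coprime. They remain coprime at nearby points, and $P/Q$ is analytic at $\tilde\gamma(s)$ for $s>0$. So $Q\circ\tilde\gamma\not\equiv0$, which gives (iv).
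\end{proof}

\subsection{Absence of poles}
\begin{thm}\label{thm:tangent}
Assume that $f$ and $g$ satisfy $(*)$ and are arc-analytically equivalent. Then $d=d'$, $a=a'$, and $h_0$ restricts to an $\R^*$-equivariant Nash diffeomorphism $W\to W'$ between invariant open semialgebraic subsets of $\R^n\setminus\{0\}$ whose complements have dimension at most $n-2$. It satisfies $g\circ h_0=f$, the absolute value of its Jacobian lies between two positive constants, and it induces a bijection between the Laurent arcs in $W$ and those in $W'$.
\end{thm}
\begin{proof}
We show that the complement of $\Omega$ contains no piece of hypersurface. Let $Z$ be a smooth semialgebraic hypersurface, given near a generic point by $s=0$ in analytic coordinates $(s,y)$. By Proposition \ref{prop:limit}(iii), Lemma \ref{lem:order} applies to $g$ and $\gamma(s,y)=h_0(s,y)$, and $\nu=1$. It is enough to prove that $\ell\ge0$, since then $h_0$ is analytic at the chosen point.

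If $Z\subset f^{-1}(0)$, then $N=1$. The inequality $1\ge1-a\ell$ gives $\ell\ge0$. It follows that $\dim(L\setminus\Omega)\le n-3$, and by symmetry that $\dim(L'\setminus\Omega')\le n-3$.

Otherwise we may assume that $f$ has no zero on $Z$, so $N=0$. Suppose that $\ell<0$. Then $N>d\ell$, so the direction $p(y)$ of $\gamma(\cdot,y)$ lies in $L'$. If $p(y)$ belonged to $\Omega'$, Proposition \ref{prop:limit}(ii) would give
$$[(0,y)]=\lim_{s\to0}\,[h_0'(\gamma(s,y))]=[h_0'(p(y))]\in L,$$
which is false. So all the $p(y)$ lie in $L'\setminus\Omega'$, and the strict inequality of Lemma \ref{lem:order} holds. Together with \eqref{eq:integral} and $(*)$, it yields
$$1>-a\ell\ge\frac{a}{q'(p(y))}\ge1,$$
a contradiction.

The same argument applies to $\Omega'$. We take $W=\Omega\cap h_0^{-1}(\Omega')$ and $W'=\Omega'\cap(h_0')^{-1}(\Omega)$. Their complements have the required dimension because $h_0$ and $h_0'$ are local diffeomorphisms. The other assertions come from Proposition \ref{prop:limit}.
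\end{proof}

\section{Construction of arc-analytic equivalences}\label{sect:construct}
T. Fukui and L. Paunescu \cite{FP00} and G. Fichou \cite[Corollary 4.5]{Fic05} proved triviality theorems for families of weighted homogeneous polynomials with isolated singularities. The criterion below does not require the two polynomials to lie in such a family. It starts instead from a diffeomorphism, as does T. Fukui's criterion in terms of resolutions \cite[Proposition 7.2]{Fuk97}.

\begin{defn}
A $C^\infty$ diffeomorphism $\psi$ of $S$ is \emph{equivariant to first order} if, for all $x\in S$ and $\zeta\in\mu_{2q(x)}$,
$$\psi(\zeta\cdot x)=\zeta\cdot\psi(x)\qquad\text{and}\qquad\dd\psi_{\zeta\cdot x}\circ\zeta=\zeta\circ\dd\psi_x\ \text{ on }T_xS\otimes\CC.$$
For $w=(1,\dots,1)$ this means that $\psi$ is odd.
\end{defn}

\begin{thm}\label{thm:construct}
Let $f$ and $g$ be singularities of the same type $(w;d)$. Assume that $\sgn(g\circ\psi)=\sgn f_{|S}$ for some diffeomorphism $\psi$ of $S$ which is equivariant to first order. Then $f=g\circ h$ for an arc-analytic equivalence $h$ which commutes with $\R^*$ and is a Nash diffeomorphism of $\R^n\setminus\{0\}$.
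\end{thm}

The proof uses two lemmas.

\begin{lemma}\label{lem:graded}
Let $h$ be a Nash diffeomorphism of $\R^n\setminus\{0\}$ which extends to a $\CC^*$-equivariant holomorphic map on a $\CC^*$-invariant neighborhood $V$ of $\R^n\setminus\{0\}$. Set $h(0)=0$. Then $h$ is an arc-analytic homeomorphism and $|\det\dd h|$ has a positive lower bound.
\end{lemma}
\begin{proof}
By equivariance, $h$ is a homeomorphism and $\det\dd h$ is constant on orbits. The lower bound follows from the compactness of $S$. Let $\gamma\not\equiv0$ be a real analytic arc through $0$, of weighted order $\ell>0$. For complex $t\to0$ and any determination of $t^\ell$, the point $\eta(t)=t^{-\ell}\cdot\gamma(t)$ tends to a non-zero real vector. So $\gamma(t)\in V$ on a punctured disc. There $h(\gamma(t))=t^\ell\cdot h(\eta(t))$ is holomorphic, and it tends to $0$. The singularity at $t=0$ is therefore removable.
\end{proof}

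\begin{lemma}\label{lem:approx}
Let $e\in\Z$, and let $v$ be a real $C^\infty$ function on $\R^n\setminus\{0\}$ such that
\begin{equation}\label{eq:jet}
v(\zeta\cdot x)=\zeta^ev(x),\qquad\zeta^{w_j}\partial_jv(\zeta\cdot x)=\zeta^e\partial_jv(x)
\end{equation}
for all $x$, all $j$ and all $\zeta\in\mu_{2q(x)}$. Then $v_{|S}$ is a $C^1$ limit of restrictions of weighted homogeneous functions of degree $e$ of the form $P/\rho^m$, with $P$ a real polynomial.
\end{lemma}
\begin{proof}
We multiply $v$ by a cut-off function of $\rho$. This preserves \eqref{eq:jet}, so we may assume that $v$ has compact support in $\R^n\setminus\{0\}$. Let $\chi$ be an even $C^\infty$ function supported in $[-1,1]$ and equal to $1$ near $0$. For $I\subset\{1,\dots,n\}$, let $x_I$ be the projection of $x$ to $\R^I$, and set
$$\theta_I=\prod_{i\in I}\bigl(1-\chi(x_i/\varepsilon)\bigr)\prod_{j\notin I}\chi(x_j/\varepsilon),\qquad v_I=v(x_I)+\sum_{j\notin I}x_j\,\partial_jv(x_I).$$
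We have $\sum_I\theta_I=1$ and $v_\varnothing=0$. On the support of $\theta_I$ we have $v-v_I=O(\varepsilon^2)$, $\dd(v-v_I)=O(\varepsilon)$ and $\dd\theta_I=O(1/\varepsilon)$. Hence $\sum_I\theta_Iv_I$ tends to $v$ in $C^1$ norm.

It is thus enough to approximate, for fixed $\varepsilon$ and $I\neq\varnothing$, one term $\theta_Ix^\beta c(x_I)$ of this sum, where $x^\beta$ is $1$ or $x_j$. Let $q_I=\gcd(w_i:i\in I)$. Write $c=\sum_{\delta\in\{0,1\}^I}c_\delta$, where $c_\delta$ has parity $\delta_i$ in $x_i$. The group $\mu_{2q_I}$ acts on $\R^I$ by sign changes, and $c_\delta(\zeta\cdot x_I)=\zeta^{\langle w,\delta\rangle}c_\delta(x_I)$. By \eqref{eq:jet}, $c_\delta=0$ unless $\langle w,\beta+\delta\rangle\equiv e\pmod{2q_I}$. In that case there is $\alpha\in\N^I$ with
$$\alpha\equiv\delta\pmod 2,\qquad\langle w,\alpha+\beta\rangle\equiv e\pmod{2D},$$
because the $2w_i$, $i\in I$, generate $2q_I\Z/2D\Z$.

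The function $\theta_Ic_\delta/x^\alpha$ is smooth. For every $i$, it is even in $x_i$ and independent of $x_i$ when $|x_i|$ is small. So it is a smooth function of $(x_1^{2D},\dots,x_n^{2D})$. By the Weierstrass theorem, $\theta_Ix^\beta c_\delta$ is a $C^1$ limit, near $S$, of polynomials whose monomials have weighted degree congruent to $e$ modulo $2D$. Multiplying each monomial by an integer power of $\rho$ makes its degree equal to $e$ and does not change it on $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:construct}]
Extend $\psi$ by $\Psi(r\cdot x)=r\cdot\psi(x)$ for $r>0$. For $s\in[0,1]$, the function $(1-s)f+s\,g\circ\Psi$ has no critical point in $\R^n\setminus\{0\}$. Indeed, where $f\neq0$ it is non-zero and Euler's formula applies. Where $f=0$, the differentials of $f$ and $g\circ\Psi$ are positive multiples of each other.

The $k$-th component of $\Psi$ satisfies \eqref{eq:jet} with $e=w_k$. Lemma \ref{lem:approx} provides a $\CC^*$-equivariant real rational map $\Phi$, regular where $\rho\ne0$, which is as close as we wish to $\Psi$ in $C^1$ norm on $S$. If it is close enough, then $\Phi$ is a diffeomorphism of $\R^n\setminus\{0\}$, and none of the rational functions
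$$f_s=(1-s)f+s\,g\circ\Phi,\qquad s\in[0,1],$$
has a critical point in $\R^n\setminus\{0\}$. Lemma \ref{lem:graded} applies to $\Phi$. The maps allowed in the statement are stable under composition and inversion. So it suffices to relate $f_s$ to $F=f_{s_0}$ by such a map when $s$ is close to $s_0$.

Let $m$ be a positive common multiple of the integers $d-w_i$, let $m_i=m/(d-w_i)$, and set
$$\xi_i=\frac{(\partial_iF)^{2m_i-1}}{\sum_j(\partial_jF)^{2m_j}}.$$
Then $\xi_i$ is regular on $\R^n\setminus\{0\}$ and weighted homogeneous of degree $w_i-d$, and $\dd F(\xi)=1$. Consider the equation
$$F(x+u\,\xi(x))=f_s(x)$$
in the unknown $u\in\CC$. By the implicit function theorem and compactness, there are $\varepsilon>0$ and a complex neighborhood $U$ of $S$ with the following property. For $x\in U$ and $s$ close to $s_0$, there is exactly one solution with $|u|<\varepsilon|\rho(x)|^{d/2D}$, and it is simple. Both the equation and this inequality are invariant under $(x,u)\mapsto(\lambda\cdot x,\lambda^du)$ for $\lambda\in\CC^*$. Hence the solution $u_s$ is holomorphic and weighted homogeneous of degree $d$ on $\CC^*\cdot U$. By uniqueness it is real and semialgebraic on $\R^n\setminus\{0\}$.

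As $s\to s_0$, the equivariant map $x\mapsto x+u_s(x)\xi(x)$ tends to the identity in $C^1$ norm on $S$. So it is a diffeomorphism of $\R^n\setminus\{0\}$, and Lemma \ref{lem:graded} concludes the proof.
\end{proof}

\section{Classification in three variables}\label{sect:three}
In this section $n=3$, so $S$ is a $2$-sphere and $L$ is a disjoint union of circles.

\begin{thm}\label{thm:main}
Let $f$ and $g$ be singularities in three variables, of types $(w;d)$ and $(w';d')$. Assume that both have multiplicity at least $4$, or more generally that both satisfy $(*)$. Then the following are equivalent.
\begin{enumerate}[label=(\arabic*),nosep]
\item The germs $f$ and $g$ are arc-analytically equivalent.
\item We have $d=d'$, and there is a homeomorphism $\phi:S\to S'$ such that
$$\phi\circ\tau=\tau'\circ\phi,\qquad q'\circ\phi=q,\qquad\sgn(g\circ\phi)=\sgn f_{|S}.$$
\item After a permutation of the variables of $g$, the two types coincide and $f=g\circ h$ for an arc-analytic equivalence $h$ which commutes with $\R^*$ and is a Nash diffeomorphism of $\R^3\setminus\{0\}$.
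\end{enumerate}
The implications $(2)\Rightarrow(3)\Rightarrow(1)$ hold without $(*)$.
\end{thm}

\begin{rem}
For ternary forms of degree $d\ge4$, the invariant in (2) is the topological type of the pair $(\PP^2_\R,\{f=0\})$, together with the signs of $f$ when $d$ is even. In general, listing the arc-analytic types of a given $(w;d)$ is a version of Hilbert's sixteenth problem for a weighted projective plane with its isotropy strata marked.
\end{rem}

\begin{eg}\label{eg:main}
The following pair is modeled on a two-variable example of \cite{KP10}. Let $k\ge5$ be odd and set $f_i=P_i(x,y)+z^k$, where
$$P_1=(x^5-y^3)(x^5-2y^3)(x^5-3y^3),\qquad P_2=(x^5-y^3)(x^5+2y^3)(x^5+3y^3).$$
Then \emph{$f_1$ and $f_2$ have the same weights, the same topological type and the same zeta function, but they are arc-analytically equivalent if and only if $k$ divides $45$.}

Both have type $(3e,5e,45e/k;45e)$, where $e=k/\gcd(k,45)$. The $\R^*$-equivariant homeomorphism
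$$H(x,y,z)=\bigl(x,\,y,\,(z^k+P_1-P_2)^{1/k}\bigr)$$
satisfies $f_2\circ H=f_1$, and it is the identity on $xy=0$. If $e=1$, then $q=1$ where $xy\ne0$, so $H$ preserves $q$ and (2) holds. If $e>1$, the subset of $S$ where $e$ divides $q$ is the circle $z=0$. The four points where $q>e$ cut it into four arcs. These arcs contain $3,0,3,0$ zeros of $f_1$ and $1,2,1,2$ zeros of $f_2$, so (2) fails.

By the convolution formula \cite[Corollary 6.14 and Theorem 6.15]{Cam17}, it remains to check that $Z_{P_1}=Z_{P_2}$. We apply the rationality formula \cite[Theorem 4.22]{Cam17} to a common toric resolution. The open stratum of the divisor of weights $(3,5)$ has class $[P_i:\{xyP_i\ne0\}\to\R^*]$. This class is $\mathbb L-4$, because $(x^5/y^3,P_i)$ maps $\{xyP_i\ne0\}$ bijectively onto $(\R\setminus\{4\text{ points}\})\times\R^*$. Each of the three crossings with the strict transform has class $\mathbb L-1$. The other strata only involve the monomials $x^{15}$ and $-6y^9$, which $P_1$ and $P_2$ share. \qed
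\end{eg}

Both directions of the proof use the following coordinates along $L$.

\begin{lemma}\label{lem:chart}
Let $p\in L$. For some $l$, the functions $f$ and $y=x_l-p_l$ are coordinates at $p$ on the complexification of $S$. Moreover $w_l\equiv-a\pmod{q(p)}$, and $\zeta\in\mu_{q(p)}$ acts by $(f,y)\mapsto(\zeta^df,\zeta^{-a}y)$.
\end{lemma}
\begin{proof}
Choose $l$ such that $\dd\rho\wedge\dd f\wedge\dd x_l\ne0$ at $p$. An element $\zeta\in\mu_{q(p)}$ fixes $p$, and it multiplies $\rho$, $f$ and $y$ by $1$, $\zeta^d$ and $\zeta^{w_l}$. Comparing with its action on $\dd x$ gives $d+w_l\equiv|w|\pmod{q(p)}$.
\end{proof}

\subsection{Necessity of the criterion}
\begin{proof}[Proof of $(1)\Rightarrow(2)$]
By Theorem \ref{thm:tangent}, $d=d'$, $a=a'$, and $x\mapsto[h_0(x)]$ is a homeomorphism between complements of finite sets in $S$ and $S'$. It matches their ends, so it extends to a homeomorphism $\phi:S\to S'$. This map commutes with the involutions. It sends $L$ onto $L'$, since these curves have no isolated point, and hence it preserves signs. Fix $p\in S$, and write $q=q(p)$ and $q'=q'(\phi(p))$. We must show that $q=q'$.

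\emph{First case: $p\notin L$.} For a large integer $m$ and a generic $v\in\R^3$, the Laurent arc $\gamma(s)=s^{1/q}\cdot p+s^mv$ lies in $W$. It has direction $p$, and $\ord f\circ\gamma=d/q$. The Laurent arc $h_0\circ\gamma$ has direction $\phi(p)\notin L'$, so its weighted order is $(\ord g\circ h_0\circ\gamma)/d=1/q$. By \eqref{eq:integral}, $q$ divides $q'$. By symmetry $q=q'$.

\emph{Second case: $p\in L$.} Let $\eta(y)$ be the point with coordinates $(0,y)$ in Lemma \ref{lem:chart}. Consider the Laurent arcs of the form $\gamma(s)=r(s)\cdot\eta(y(s))$, with $r(s)>0$, $y(s)>0$ and $y(s)\to0$. We claim that the pairs $(\ell,j)=(\ord r,\ord y)$ which occur are exactly the points with $j>0$ of the lattice
$$\Lambda_q=\{(\ell,j)\in\mathbb Q^2:\ q\ell\in\Z,\ j-a\ell\in\Z\}.$$
For such an arc, $q\ell\in\Z$ by \eqref{eq:integral}, and $r=\rho(\gamma)^{1/2D}$ is $s^\ell$ times a power series. So the exponents of $y=r^{-w_l}\gamma_l-p_l$ lie in $-w_l\ell+\Z=a\ell+\Z$. Conversely, let $(\ell,j)\in\Lambda_q$ with $j>0$. When $s$ turns around $0$, $s^\ell$ is multiplied by some $\zeta\in\mu_q$ and $s^j$ is multiplied by $\zeta^a$. Since $\eta(\zeta^ay)=\zeta^{-1}\cdot\eta(y)$, the arc $s^\ell\cdot\eta(s^j)$ is single-valued, hence a Laurent arc. This proves the claim.

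We use similar notation at $\phi(p)$, changing the sign of the coordinate $y'$ if needed. For $r>0$ and small $y>0$ we have
$$h_0(r\cdot\eta(y))=(rR(y))\cdot\eta'(Y(y)),$$
where $R$ and $Y$ are positive semialgebraic functions. Let $b$ and $\theta>0$ be their orders at $y=0$. On the zero set of $f$, the Gelfand--Leray form $\dd x/\dd f$ vanishes nowhere outside the origin and has weighted degree $-a$. So it equals $r^{-a}\frac{\dd r}r\wedge\dd y$ times a unit in $y$, and similarly for $g$. Now $h_0^*(\dd x/\dd g)=(\det\dd h_0)\,\dd x/\dd f$. Hence $R^{-a}\,\dd Y/\dd y$ has order $0$, that is,
$$\theta=1+ab.$$

On the pairs of orders, $h_0$ acts by the linear map $(\ell,j)\mapsto(\ell+bj,\theta j)$. Since $h_0$ is bijective on Laurent arcs, this map is an isomorphism $\Lambda_q\to\Lambda_{q'}$. Comparing covolumes gives $\theta=q/q'$. The image of $(0,1)$ is $(b,\theta)$, so $q'b\in\Z$. Therefore
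$$q-q'=q'(\theta-1)=a\,q'b\in a\Z.$$
By $(*)$ we have $1\le q,q'\le a$, and we conclude that $q=q'$.
\end{proof}

\subsection{Sufficiency of the criterion}
The implication $(3)\Rightarrow(1)$ is trivial. For the remaining one we use the standard isotopy and smoothing theorems for surfaces (see \cite{Eps66}).

\begin{proof}[Proof of $(2)\Rightarrow(3)$]
For $m\ge1$, the subset of $S$ where $m$ divides $q$ is a sphere of dimension $\#\{i:m\mid w_i\}-1$. These numbers determine $w$ up to permutation, so we may assume that $w=w'$ and $S=S'$. By Theorem \ref{thm:construct}, it suffices to replace $\phi$ by a diffeomorphism $\psi$ which is equivariant to first order and still matches the signs.

For $\{i,j,k\}=\{1,2,3\}$, let $C_i=S\cap\{x_i=0\}$ and $e_i=\gcd(w_j,w_k)$. We call $C_i$ an \emph{isotropy circle} if $e_i>1$. The $e_i$ are pairwise coprime, so $\phi$ preserves each isotropy circle. Let $G=L\cup\{q>1\}$ and $G'=L'\cup\{q>1\}$. Near a point $p$, the value $q(x)$ is the order of the stabilizer of $x$ in $\mu_{q(p)}$. Thus, near a point of $L$, the set $G$ is a union of coordinate axes in the chart of Lemma \ref{lem:chart}. We view $G$ as a graph, in which closed edges are allowed. Its \emph{vertices} are the points near which $G$ is not an arc with constant $q$. Then $\phi$ is an isomorphism of graphs $G\to G'$.

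\emph{Step 1: the fixed set of $\tau$.} This is the set where $q$ is even. It is empty, or a pair of vertices, or an isotropy circle $C=C_i$ with $e_i$ even. In the last case, a generator of $\mu_{2e_i}$ acts on $C$ by an involution $\iota$, which preserves the vertices of $G$ and of $G'$ on $C$. Either $\iota$ is the antipodal map, or it is a reflection whose two fixed points are those where $2e_i$ divides $q$. In both situations, $\iota$ and $\phi^{-1}\iota\phi$ permute the vertices and edges of $G$ on $C$ in the same way. So we may isotope $\phi_{|C}$, relative to the vertices, until it commutes with $\iota$. We extend this isotopy to one hemisphere, preserving the graphs, and to the other one by $\tau$.

For a vertex $p$, write $\mu_{2q(p)}\cdot p=\{p,p^*\}$. Then $p^*=\tau p$, or $p^*=\iota p$, or $\{p,p^*\}$ is the fixed set of $\tau$ or of $\iota$. In all cases we now have $\phi(p^*)=\phi(p)^*$.

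\emph{Step 2: the vertices.} For one vertex $p$ in each pair $\{p,p^*\}$, we choose a germ of analytic diffeomorphism $\psi_p:(S,G,p)\to(S,G',\phi(p))$ whose complexification commutes with $\mu_{q(p)}$. We ask that it \emph{agree with $\phi$}, meaning that it has the same effect on the orientation and on the half-edges at $p$. We then set $\psi_{p^*}=\zeta\psi_p\zeta^{-1}$, where $\zeta$ generates $\mu_{2q(p)}$. This germ is real, because $\bar\zeta=\zeta\zeta^{-2}$ and $\zeta^2$ commutes with $\psi_p$. We check that the choice is possible and that $\psi_{p^*}$ also agrees with $\phi$.

If $p\in L$, we use the charts of Lemma \ref{lem:chart} and define $\psi_p$ by $g\circ\psi_p=f$ and $y'\circ\psi_p=\pm y$. The sign is fixed by the orientation. The half-edges are determined by their cyclic order and by the sign of $f$, so $\psi_p$ agrees with $\phi$. We also have $g\circ\psi_{p^*}=f$. Since $\zeta$ multiplies the area form $\dd x/\dd\rho$ by a constant, $\psi_{p^*}$ and $\psi_p$ have the same Jacobian at their base points. So $\psi_{p^*}$ agrees with $\phi$ too.

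If $p\notin L$, then $p$ lies on the $x_i$-axis for some $i$ such that $w_i$ divides no other weight. Hence $\phi(p)=\pm p$ and $p^*=-p$. The half-edges at $p$ lie on halves of isotropy circles, which join $p$ to $-p$. We take for $\psi_p$ a map $(\pm x_1,\pm x_2,\pm x_3)$ having the same effect as $\phi$ on $p$, on these half-circles and on the orientation. Then $\psi_{p^*}$ is the same map, and it agrees with $\phi$ at $-p$.

\emph{Step 3: the edges and the faces.} Along an isotropy circle we have $TS=TC_i\oplus\R\partial_i$, and $\zeta\in\mu_{2e_i}$ multiplies $\partial_i$ by $\zeta^{w_i}$. Therefore a diffeomorphism $\psi$ which commutes with $\tau$ and extends the germs $\psi_p$ is equivariant to first order as soon as:
\begin{itemize}[nosep]
\item it preserves each isotropy circle $C_i$, and $\dd\psi(\partial_i)=m_i\partial_i$ along $C_i$ for some function $m_i$;
\item if $C_i=C$, then $\psi_{|C}$ commutes with $\iota$ and $m_i\circ\iota=m_i$.
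\end{itemize}
The germs $\psi_p$ satisfy these conditions. For all of them, $m_i$ is positive or negative according as $\phi$ preserves or exchanges the two sides of $C_i$.

We extend the germs along the edges by diffeomorphisms isotopic to $\phi$ and compatible with $\tau$ and $\iota$. We extend each $m_i$ to a smooth function without zeros, invariant under these involutions. Using $\tau$-invariant tubular neighborhoods of the edges, with fibers tangent to $\partial_i$ along $C_i$, we obtain $\psi$ on a regular neighborhood of $G$. After a $\tau$-equivariant isotopy preserving the graphs, $\phi$ coincides with $\psi$ on a smaller such neighborhood. The rest of $S$ is a compact surface on which $\tau$ acts freely. On its quotient, we isotope $\phi$ to a diffeomorphism without changing it near the boundary, and we lift this isotopy. This gives the required $\psi$.
\end{proof}

\section{Undecidability in higher dimension}\label{sect:undec}
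Among Brieskorn polynomials, the equivalence can be read from the exponents and the signs \cite{Cam18}. The situation changes completely when only one of the two polynomials is assumed to be Brieskorn. We combine Theorem \ref{thm:construct} with a theorem of S. P. Novikov, whose use in real algebraic geometry goes back to A. Nabutovsky \cite{Nab89}. It states that, for each $k\ge5$, there is a computable sequence of triangulated smooth homology $k$-spheres $M_j$ such that the set of $j$ with $\pi_1(M_j)=1$ is not recursive (see \cite[Theorem 1]{NW} for a stronger statement).

\begin{thm}
Let $n\ge7$. There is no algorithm which decides, given a form $f\in\Z[x_1,\dots,x_n]$ of even degree $d$ with an isolated real singularity, whether $f$ is arc-analytically equivalent to
$$B_d=x_1^d+\dots+x_{n-1}^d-x_n^d.$$
\end{thm}
\begin{proof}
We only consider forms $f$ which are positive definite on $x_n=0$. The projective zero set $V$ of such a form is a compact smooth hypersurface of the chart $\R^{n-1}=\{x_n=1\}$, and $L$ consists of two copies of $V$.

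Suppose that $V$ is a homotopy sphere. By Alexander duality and van Kampen's theorem, the region $\{f\le0\}$ of the chart is contractible. Its dimension is at least $6$, so it is a smooth disc \cite[\S9]{Mil65}. By the disc theorem, a compactly supported diffeomorphism of $\R^{n-1}$ carries it onto $\{B_d\le0\}$. This diffeomorphism extends to $\PP^{n-1}_\R$ and lifts to an odd diffeomorphism of $S$. By Theorem \ref{thm:construct}, $f$ is equivalent to $B_d$. Conversely, if $f$ is equivalent to $B_d$, then their zero cones have homeomorphic germs. They have the same local fundamental groups, so $V$ is simply connected.

Take $k=n-2$. By \cite{Ker69}, the connected sum of $M_j$ with some homotopy sphere bounds a smooth compact contractible manifold $K$. The double of $K$ is the boundary of the disc $K\times[0,1]$, so $K$ embeds in $\R^{n-1}$. Choose a smooth function on $\PP^{n-1}_\R$ which vanishes transversally along $\partial K$, is negative inside and is positive outside. Its lift to the unit sphere is even, so it is a $C^1$ limit of forms of even degree with rational coefficients. We get a form $f_j$ as above whose zero set is homotopy equivalent to $M_j$.

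Such a form can be found from $j$ by exhaustive search. Indeed, positivity and non-singularity are decidable, semialgebraic sets can be triangulated effectively, and by simplicial approximation a homotopy equivalence between finite complexes has a finite certificate. By the second paragraph, $f_j$ is equivalent to $B_{\deg f_j}$ if and only if $\pi_1(M_j)=1$. An algorithm as in the statement would thus contradict Novikov's theorem.
\end{proof}

\end{document}
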